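\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Uqg}{U_q(\widehat{\mathfrak g})}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\DD}{\Delta^{(D)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\Large\bf Weight functions from Drinfeld currents,\\[1mm] without twists}\\
\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Enriquez, Khoroshkin and Pakuliak showed that the projections of products of
Drinfeld currents to the standard Borel subalgebra of an untwisted quantum
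affine algebra form a universal weight function. We prove their theorem, in
all types and at arbitrary central charge, by a short induction on Chevalley
generators. The proof needs neither the twist between the standard and Drinfeld
coproducts, nor Hopf pairings, $R$-matrices or Cartan--Weyl bases.
\end{abstract}

\section{Introduction}

In the nested Bethe ansatz (\cite{KR}), eigenvectors of transfer matrices arise
as special values of certain vector-valued functions, the off-shell Bethe
vectors. The same functions, called weight functions, enter the integral
solutions of the qKZ equations (\cite{VT}). One of their basic properties is a
formula which assembles the weight function of a tensor product from those of
its factors.

Enriquez, Khoroshkin and Pakuliak (\cite{EKP}) took this formula as the
definition of a \emph{universal} weight function. Their main theorem says that,
for every untwisted quantum affine algebra $\Uqg$, the series
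$P(f_{i_1}(t_1)\cdots f_{i_n}(t_n))$ form such a function. Here the $f_i(t)$ are
Drinfeld currents and $P$ is a projection to the standard Borel subalgebra. The
difficulty is that the formula concerns the standard coproduct, which is given
on Chevalley generators, whereas the currents behave simply only under the
Drinfeld coproduct.

The proof in \cite{EKP} rests on the fact that the two coproducts differ by a
twist. This was found in \cite{KhT}, by means of the braid group and the factors
of the universal $R$-matrix. In \cite{EKP} it is derived, following
\cite{ER,DKhP}, from a theorem on topological doubles, whose hypotheses are
checked using circular Cartan--Weyl bases, a Hopf pairing and coideal properties
of four subalgebras. The version for Yangian doubles in \cite{LPR2} follows the
same approach. At central charge zero, Negu\c{t} (\cite{N}) has recently rebuilt
the standard coproduct from the Drinfeld coproduct and the Hopf pairing, using
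shuffle algebras.

Our aim is to compare the two coproducts directly, and only as far as the
theorem requires. The argument has two parts. First, we set the Cartan
generators equal to $1$. Then the grading and the counit force both coproducts
to treat a Chevalley generator $E_j$ as a primitive element. Moreover, the
projection commutes with left multiplication by $E_j$, since $E_j$ gives a
singular vector in the Verma module of weight zero. Second, nothing is lost by
this specialization, because the Cartan factors on both sides of the desired
identity are determined by the weights. Together these facts allow an induction
on the length of a monomial in the $E_j$.

We quote the triangular decomposition, the Drinfeld--Beck isomorphism, the
existence of the Drinfeld coproduct, and two textbook properties of Lusztig's
automorphisms. None of these involves the standard coproduct, of which we use
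only the definition. No result of \cite{EKP} is assumed. From that paper we
take the plan of deducing the theorem from a congruence between the two
coproducts. The closest precedent for our induction is the zero mode method:
for Yangians of classical type, Liashyk, Pakuliak and Ragoucy (\cite{LPR1})
characterize Bethe vectors by explicit formulas for the action of the simple
zero modes and of the highest monodromy entry, and verify these formulas in a
tensor product. Here no such explicit formulas are needed.

Section 2 fixes the two presentations of $\Uqg$ and studies the projection. In
Section 3 we recall the definition of a universal weight function and prove the
theorem. The Appendix contains a short proof of the normal ordering of currents.

\section{Quantum affine algebra $\Uqg$}

Throughout, $q\in\CC^\times$ is not a root of unity.\footnote{In \cite{Be,Lu},
$q$ is an indeterminate. As is customary, and as in \cite{EKP}, we use these
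standard results for $q$ not a root of unity. Our arguments are the same in both
settings.}

\subsection{Chevalley-type presentation}

Let $\mathfrak g$ be a simple Lie algebra of rank $r$, let
$\alpha_0,\dots,\alpha_r$ be the simple roots of $\widehat{\mathfrak g}$, and
let $\delta$ be the minimal positive imaginary root. The indices $j,j'$ run over
$0,\dots,r$, and $i,i'$ over $1,\dots,r$. Put $Q=\bigoplus_j\ZZ\alpha_j$,
$Q_+=\bigoplus_j\ZZ_{\ge0}\alpha_j$ and $q_j=q^{(\alpha_j,\alpha_j)/2}$. The
\emph{degree} of $\mu\in Q$ is the coefficient of $\alpha_0$ in $\mu$.

The algebra $U=\Uqg$ is generated by elements $E_j$, $F_j$ and an abelian group
$\Gamma$. This group is generated by $q^d$, $C$ and $k_\mu$ ($\mu\in Q$), with
$k_\mu k_\nu=k_{\mu+\nu}$ and $C^2=k_\delta$; we write $k_j=k_{\alpha_j}$. The
algebra is $Q$-graded, with $E_j$, $F_j$, $\Gamma$ of weights $\alpha_j$,
$-\alpha_j$, $0$. The element $C$ is central, and conjugation by $k_\nu$ and by
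$q^d$ multiplies $U_\mu$ by $q^{(\nu,\mu)}$ and by $q^{\deg\mu}$. The other
relations are the Serre relations and
\begin{equation}\label{EF}
[E_j,F_{j'}]=\delta_{jj'}\,\frac{k_j-k_j^{-1}}{q_j-q_j^{-1}}\,.
\end{equation}
The standard coproduct is
$$
\Delta(E_j)=E_j\ot1+k_j\ot E_j,\qquad
\Delta(F_j)=1\ot F_j+F_j\ot k_j^{-1},\qquad
\Delta(\gamma)=\gamma\ot\gamma,
$$
where $\gamma\in\Gamma$. The counit $\eps$ kills $E_j,F_j$ and equals $1$ on
$\Gamma$.

Let $U^+$, $U^-$ and $A$ be the subalgebras generated respectively by the $E_j$,
the $F_j$ and the elements $a_j=k_j^{-1}E_j$. Thus $A_\mu=k_\mu^{-1}U^+_\mu$, and
\begin{equation}\label{Da}
\Delta(a_j)=a_j\ot k_j^{-1}+1\ot a_j .
\end{equation}
The triangular decomposition (\cite{Lu}) says that multiplication
$U^-\ot\CC\Gamma\ot A\to U$ is bijective. The standard Borel subalgebra is
$B=U_q(\mathfrak b_+)=\CC\Gamma\cdot A$.

\subsection{The `currents' presentation}

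By \cite{D} and \cite[Theorem 4.7]{Be}, $U$ is also generated by $\Gamma$ and the
modes of the currents
$$
e_i(z)=\sum_{n\in\ZZ}e_i[n]z^{-n},\qquad f_i(z)=\sum_{n\in\ZZ}f_i[n]z^{-n},\qquad
\psi_i^\pm(z)=\sum_{\pm n\ge0}\psi_i^\pm[n]z^{-n}.
$$
These modes have weights $\alpha_i+n\delta$, $-\alpha_i+n\delta$ and $n\delta$,
and $e_i[0]=E_i$, $f_i[0]=F_i$, $\psi_i^\pm[0]=k_i^{\pm1}$. The $\psi_i^+[n]$
commute with each other. Put
$$
g_{ii'}(x)=\frac{q^{-(\alpha_i,\alpha_{i'})}-x}{1-q^{-(\alpha_i,\alpha_{i'})}x}\,.
$$
The other relations that we need are
\begin{align}
\psi_i^\pm(z)f_{i'}(w)&=g_{ii'}(C^{\pm1}w/z)\,f_{i'}(w)\psi_i^\pm(z),\label{psif}\\
e_{i'}(w)\psi_i^+(z)&=g_{ii'}(C^{-1}w/z)\,\psi_i^+(z)e_{i'}(w),\label{psie}\\
[e_i[m],f_{i'}[n]]&=\delta_{ii'}\,
\frac{C^{m-n}\psi_i^+[m+n]-C^{n-m}\psi_i^-[m+n]}{q_i-q_i^{-1}}\,.\label{ef}
\end{align}
Here $g_{ii'}$ is expanded in powers of $w/z$ for $\psi^+$ and of $z/w$ for
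$\psi^-$.

Let $U_f$ be the subalgebra generated by all $f_i[n]$, and $U_F$ the subalgebra
generated by $U_f$, $\Gamma$ and all $\psi_i^+[n]$. The formulas for the
isomorphism between the two presentations give
\begin{equation}\label{iso}
e_i[n]\in U^+\ \ (n\ge0),\qquad f_i[n]\in A\ \ (n>0),\qquad E_0\in U_F .
\end{equation}
Indeed, for these $n$, the modes $e_i[n]$ and $k_{n\delta-\alpha_i}f_i[n]$ are
multiples of root vectors of $U^+$ (\cite[Definition 4.6]{Be}). Up to a scalar
and a Cartan factor, $E_0$ is an iterated $q$-commutator of one $f_i[1]$ with
zero modes $f_{i'}[0]$ (\cite{D,J}).

Set $\phi_i(z)=\sum_{n\ge0}\phi_i[n]z^{-n}=k_i^{-1}\psi_i^+(Cz)$. Then
$\phi_i[0]=1$, and by \eqref{ef} and \eqref{iso},
$$
\phi_i[n]=(q_i-q_i^{-1})\,k_i^{-1}[E_i,f_i[n]]\in A\qquad(n>0).
$$
Let $\Phi\subset A$ be the subalgebra generated by the $\phi_i[n]$. Written for
$\phi_i(z)$, relation \eqref{psif} has scalar coefficients. Hence $G:=U_f\Phi$ is
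a graded subalgebra, and $U_F=\CC\Gamma\cdot G$.

Let $U\hot U$ be the algebra spanned by the series $\sum_{n\ge n_0}X_n$, where
the $X_n\in U\ot U$ have a common total weight and the second factors of $X_n$
have degree $n$. The Drinfeld coproduct is the weight-preserving algebra
morphism $\DD:U\to U\hot U$ given by $\DD(\gamma)=\gamma\ot\gamma$ and
\begin{align}
\DD e_i(z)&=e_i(z)\ot1+\psi_i^-(C_1z)\ot e_i(C_1^2z),\label{De}\\
\DD f_i(z)&=1\ot f_i(z)+f_i(C_2^2z)\ot\psi_i^+(C_2z),\label{Df}\\
\DD\psi_i^\pm(z)&=\psi_i^\pm(C_2^{\pm1}z)\ot\psi_i^\pm(C_1^{\mp1}z),\label{Dpsi}
\end{align}
where $C_1=C\ot1$ and $C_2=1\ot C$ (see \cite{DI,E,Gr}). Its counit is again
$\eps$.

\subsection{Projections}

Define linear maps $P:U\to B$ and $\pi:U\to A$ by
$$
P(y\gamma x)=\eps(y)\gamma x,\qquad \pi(y\gamma x)=\eps(y)x
\qquad(y\in U^-,\ \gamma\in\Gamma,\ x\in A).
$$
The projection of \cite{EKP} is defined on $U_F$ by
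$f_-f_+\mapsto\eps(f_-)f_+$, for $f_-\in U_F\cap U^-$ and $f_+\in U_F\cap B$. It
is therefore the restriction of our $P$.

Both $P$ and $\pi$ preserve weights, so they vanish on $U_\mu$ for
$\mu\notin Q_+$. We have $\pi P=\pi$, $\eps\pi=\eps$, and
$$
P(\gamma ub)=\gamma P(u)b,\qquad \pi(\gamma ux)=\pi(u)x
\qquad(\gamma\in\Gamma,\ u\in U,\ b\in B,\ x\in A).
$$
The kernels are the right ideals
$$
\Ker P=\sum_jF_jU,\qquad \Ker\pi=\Ker P+\sum_{\gamma\in\Gamma}(\gamma-1)U .
$$
Thus $U/\Ker\pi$ is the right Verma module of weight zero. The next lemma
expresses the classical fact that the class of $a_j$ is a singular vector in it.

\begin{lemma}\label{sing}
For all $u\in U$ we have $\pi(a_ju)=\pi(a_jP(u))$.
\end{lemma}

\begin{proof}
By \eqref{EF},
$$
a_jF_{j'}=k_j^{-1}F_{j'}E_j+\delta_{jj'}\frac{1-k_j^{-2}}{q_j-q_j^{-1}}\in\Ker\pi .
$$
Hence $a_j\Ker P\subset\Ker\pi$. Apply this to $u-P(u)$.
\end{proof}

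As in \cite{EKP}, consider the left ideal
$$
J=\sum_{i,\ n\ge0}B\,e_i[n]\subset B .
$$
It is stable under right multiplication by $\Gamma$ and, by \eqref{psie}, by the
$\psi_i^+[n]$. It is also generated by the elements
$\check e_i[n]=e_i[n]k_{\alpha_i+n\delta}^{-1}$ ($n\ge0$), which lie in $A$.
Therefore
\begin{equation}\label{piJ}
\pi(J)=\sum_{i,\ n\ge0}A\,\check e_i[n]\subset J .
\end{equation}

\begin{proposition}\label{span}
We have {\rm(i)} $P(G)\subset A$, and {\rm(ii)} $A=P(G)+\pi(J)$.
\end{proposition}

\begin{proof}
(i) In the Appendix we show that $U_f\subset U^-A$. Since $\Phi\subset A$, it
follows that $G\subset U^-A$.

(ii) The subspace $A'=P(G)+\pi(J)$ of $A$ contains $1$, and
$a_j\pi(J)\subset\pi(J)$. So it suffices to show that $a_jP(u)\in A'$ for
$u\in G$. By (i) and Lemma~\ref{sing},
$$
a_jP(u)=\pi(a_jP(u))=\pi(a_ju)=\pi(E_ju).
$$
Now $\pi(U_F)=P(G)$ by (i), and $\pi(UJ)=\pi(J)$. It is thus enough to check that
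$$
E_ju\in U_F+\Ker P+UJ .
$$
For $j=0$ this holds by \eqref{iso}. For $j=i$, take $u=v\varphi$ with
$v\in U_f$, $\varphi\in\Phi$. Then
$E_iu=[E_i,v]\varphi+vE_i\varphi$, and $E_i\varphi\in J$. Expand $[E_i,v]$ by
\eqref{ef}. The terms containing $\psi_i^+$ lie in $U_F$. In the other terms,
move $\psi_i^-$ to the left by \eqref{psif}; they then lie in
$\sum_{m\le0}\psi_i^-[m]U_F$. Finally, $\psi_i^-[0]\in\Gamma$, and
$\psi_i^-[m]\in\Ker P$ for $m<0$ because $m\delta\notin Q_+$.
\end{proof}

\section{Universal weight functions}

\subsection{The definition}

An \emph{ordered multiset} is a finite totally ordered set $I$ with a coloring
$\iota:I\to\{1,\dots,r\}$. Its subsets inherit the order and the coloring. We
attach a variable $t_l$ to each $l\in I$, and number the elements of $I$ as
$1<\dots<n$. Following \cite{EKP}, a \emph{universal weight function} is a family
of series
$$
W_I((t_l)_{l\in I})\in(B/J)((t_n^{-1}))\cdots((t_1^{-1})),
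$$
indexed by ordered multisets, such that:
\begin{itemize}
\item[(a)] isomorphic ordered multisets give the same series, up to the
corresponding renaming of variables;
\item[(b)] $W_\emptyset=1$;
\item[(c)] the following identity holds with coefficients in $(B/J)^{\ot2}$:
\begin{equation}\label{wf}
\begin{split}
\Delta W_I((t_l)_{l\in I})=\sum_{I=I_1\sqcup I_2}
&\Big(W_{I_1}((C_2^2t_l)_{l\in I_1})\ot W_{I_2}((t_m)_{m\in I_2})\Big)\\
&\times\Big(1\ot\prod_{l\in I_1}\psi^+_{\iota(l)}(Ct_l)\Big)
\prod_{\substack{l\in I_1,\ m\in I_2\\ l<m}}g_{\iota(l)\iota(m)}(t_m/t_l).
\end{split}
\end{equation}
\end{itemize}
Condition (c) presupposes that $J$ is a coideal for $\Delta$, which we prove
along with the theorem. The same definition applies to the algebra
$U'_q(\widehat{\mathfrak g})$, obtained by omitting $q^d$ and setting $C=1$.

\subsection{Main theorems}

\begin{theorem}[{\cite[Theorem 3]{EKP}}]\label{main}
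The ideal $J$ is a coideal of $B$, and the series
$$
W_I((t_l)_{l\in I})=P\big(f_{\iota(1)}(t_1)\cdots f_{\iota(n)}(t_n)\big)\bmod J
$$
form a universal weight function. This holds for both $\Uqg$ and
$U'_q(\widehat{\mathfrak g})$.
\end{theorem}

Let $p$ be $P$ or $\pi$. In a series $\sum X_n\in U\hot U$, the first factors of
$X_n$ have negative degree for large $n$. So $p\ot p$ kills almost all terms and
defines a map $U\hot U\to B\ot B$. The kernel of this map consists of the series
with all terms in $\Ker p\ot U+U\ot\Ker p$, so it is a right ideal. Put
$$
\Delta'=(P\ot P)\circ\DD:\ U\to B\ot B ,
$$
and write $\equiv$ for congruence modulo $B\ot J$. For $u\in U$,
$\gamma,\gamma'\in\Gamma$ and $n\ge0$, we have
\begin{equation}\label{rules}
\begin{split}
\Delta'(\gamma u\gamma')&=(\gamma\ot\gamma)\Delta'(u)(\gamma'\ot\gamma'),\\
\Delta'(u\,e_i[n])&\equiv\Delta'(u)(e_i[n]\ot1).
\end{split}
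\end{equation}
The second rule holds because, by \eqref{De}, each term of $\DD e_i[n]$ other than
$e_i[n]\ot1$ has second factor $e_i[m]$ with $m\ge n$, and $P(UJ)\subset J$.

\begin{theorem}\label{cong}
For every $u\in U$ we have $\Delta(P(u))\equiv\Delta'(u)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, given Theorem \ref{cong}]
For $b\in B$ and $n\ge0$, Theorem~\ref{cong} and \eqref{rules} give
$$
\Delta(b\,e_i[n])\equiv\Delta'(b)(e_i[n]\ot1)\in J\ot B .
$$
Since also $\eps(J)=0$, $J$ is a coideal.

If $m_1+\dots+m_l\le0$ for some $l\ge1$, then
$f_{\iota(1)}[m_1]\cdots f_{\iota(l)}[m_l]$ has weight outside $Q_+$, so it lies in
the right ideal $\Ker P$. Hence $W_I$ is a power series in
$t_2/t_1,\dots,t_n/t_{n-1},1/t_n$, and belongs to the required space. Conditions
(a) and (b) are clear.

For (c), expand $\DD(f_{\iota(1)}(t_1)\cdots f_{\iota(n)}(t_n))$ by \eqref{Df}, and
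let $I_1$ be the set of positions where the second summand is chosen. In the
second tensor factor, move each $\psi^+_{\iota(l)}(Ct_l)$, $l\in I_1$, to the
right. By \eqref{psif}, passing $f_{\iota(m)}(t_m)$ produces the factor
$g_{\iota(l)\iota(m)}(t_m/t_l)$. Now apply $P\ot P$. Since $P$ commutes with right
multiplication by $B$, we obtain the right side of \eqref{wf}. By
Theorem~\ref{cong}, it is congruent to the left side.

The algebra $U'_q(\widehat{\mathfrak g})$ is still $Q$-graded, and all our
arguments apply to it unchanged, with $q^d$ omitted from $\Gamma$ and $C=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
\emph{Step 1: reduction to $A$.} The element $\Delta'(F_j)\in B\ot B$ has weight
$-\alpha_j$, so it is zero. As the kernel of $P\ot P$ is a right ideal,
$\Delta'(F_jU)=0$. Thus $\Delta'=\Delta'\circ P$, and we may assume $u\in B$. By
the first rule in \eqref{rules}, it is enough to prove that
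$$
Z(x):=\Delta'(x)-\Delta(x)\equiv0\qquad\text{for all }x\in A .
$$

\emph{Step 2: the Cartan factors are determined by the weights.} Consider the
subalgebra
$$
S=\bigoplus_{\mu\in Q_+}A_\mu\ot k_\mu^{-1}A\ \subset\ B\ot B .
$$
By \eqref{Da}, $\Delta(A)\subset S$. We claim that $\Delta'(A)\subset S+B\ot J$.
Formulas \eqref{Df} and \eqref{Dpsi} give
\begin{align*}
\DD f_i[n]&=1\ot f_i[n]+\sum_{m\le n}f_i[m]\ot k_iC^{-2m}\phi_i[n-m],\\
\DD\phi_i[n]&=\sum_{0\le m\le n}\phi_i[m]\ot C^{-2m}\phi_i[n-m].
\end{align*}
All terms here lie in the algebra $\bigoplus_\mu G_\mu\ot k_\mu^{-1}G$, so the
same holds for all terms of $\DD(u)$, $u\in G$. By Step 1 and
Proposition~\ref{span}(i),
$$
\Delta'(P(G))=\Delta'(G)\subset S .
$$
Next, for $x\in A$, $n\ge0$ and $\beta=\alpha_i+n\delta$, the rules \eqref{rules}
give
$$
\Delta'(x\,\check e_i[n])\equiv\Delta'(x)\,(\check e_i[n]\ot k_\beta^{-1}).
$$
The last factor lies in $S$, and right multiplication by it preserves $B\ot J$.
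The claim now follows from Proposition~\ref{span}(ii) and \eqref{piJ}, by
induction on the height of the weight.

So for $x\in A$ we have $Z(x)\equiv Y$ for some $Y\in S$, and then
$(\pi\ot\pi)Z(x)\equiv(\pi\ot\pi)Y$ by \eqref{piJ}. One recovers $Y$ from
$(\pi\ot\pi)Y$ by multiplying the component in $A_\mu\ot A$ on the left by
$1\ot k_\mu^{-1}$, for each $\mu$. This operation preserves membership in
$B\ot J$. Therefore
\begin{equation}\label{lift}
(\pi\ot\pi)Z(x)\equiv0\quad\Longrightarrow\quad Z(x)\equiv0 .
\end{equation}

\emph{Step 3: induction.} Put $\bar a_j=a_j\ot1+1\ot a_j$. The element
$(\pi\ot\pi)\DD(a_j)$ of $A\ot A$ has weight $\alpha_j$, so it is a linear
combination of $a_j\ot1$ and $1\ot a_j$. Applying $\id\ot\eps$ and $\eps\ot\id$
shows that both coefficients equal $1$. Hence $\DD(a_j)-\bar a_j$ lies in the
right ideal $\Ker(\pi\ot\pi)$. For $x\in A$ we get
\begin{align*}
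(\pi\ot\pi)\Delta'(a_jx)&=(\pi\ot\pi)\big(\DD(a_j)\DD(x)\big)\\
&=(\pi\ot\pi)\big(\bar a_j\DD(x)\big)=(\pi\ot\pi)\big(\bar a_j\Delta'(x)\big),
\end{align*}
where the last equality is Lemma~\ref{sing}. By \eqref{Da}, we also have
$(\pi\ot\pi)\Delta(a_jx)=(\pi\ot\pi)(\bar a_j\Delta(x))$. Subtracting,
$$
(\pi\ot\pi)Z(a_jx)=(\pi\ot\pi)\big(\bar a_jZ(x)\big).
$$
Suppose that $Z(x)\equiv0$. Then the right side lies in $B\ot J$, because $J$ is
a left ideal and $\pi(J)\subset J$. By \eqref{lift}, $Z(a_jx)\equiv0$. Since
$Z(1)=0$ and the $a_j$ generate $A$, the theorem follows.
\end{proof}

\noindent{\bf Remark.} For $u\in U_F$, Theorem~\ref{cong} is the congruence of
\cite[Theorem 4]{EKP}. There it is written modulo $U_F^+\ot J$, where
$U_F^+=U_F\cap B$, using the inclusion $\Delta(U_F^+)\subset U_F^+\ot B$. This
inclusion and the twist are not needed for Theorem~\ref{main}, and we do not
reprove them.

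\section*{Appendix}

We prove the inclusion $U_f\subset U^-A$. It is a form of the normal ordering of
currents, known from the theory of convex bases (\cite{Be2,KhT,EKP}). The
argument below is the usual straightening along a reduced word.

Let $T_j$ be Lusztig's automorphisms, normalized as in \cite{Be}. Thus
$T_j(F_j)=-a_j$, $T_j(k_\mu)=k_{s_j\mu}$ and $T_j(U_\mu)=U_{s_j\mu}$. For a
reduced word $w=s_{j_1}\cdots s_{j_m}$ put $T_w=T_{j_1}\cdots T_{j_m}$. Let
$(\ad E_j)(x)=E_jx-k_jxk_j^{-1}E_j$. We use the following facts.
\begin{itemize}
\item[(T1)] $T_j^{-1}\big((\ad E_j)^nE_{j'}\big)\in U^+$ for $j'\ne j$ and $n\ge0$
(\cite[37.2.5]{Lu}).
\item[(T2)] If $s_{j_1}\cdots s_{j_m}$ is reduced, then
$T_{j_m}^{-1}\cdots T_{j_2}^{-1}(F_{j_1})\in U^-$ (\cite[40.1.2]{Lu}).
\item[(T3)] If $w_N$ is the translation by $N\ge0$ times the sum of the positive
coroots of $\mathfrak g$, then $T_{w_N}(f_i[n])=f_i[n+2N]$. This comes from the
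construction of the currents in \cite[3.2 and 4.6]{Be}.
\end{itemize}

Fix $j$, and let $V$ be the subalgebra generated by the elements
$(\ad E_j)^nE_{j'}$ in (T1). It is stable under $\ad E_j$, so
$U^+=\CC[E_j]\,V$. Hence $A$ is spanned by the elements $a_j^n\,k_\nu^{-1}v$ with
$v\in V_\nu$. We have $T_j^{-1}(a_j)=-F_j$, and $T_j^{-1}(k_\nu^{-1}v)\in A$ by
(T1). Therefore
$$
T_j^{-1}(A)\subset\CC[F_j]\,A .
$$
For a reduced word $w=s_{j_1}\cdots s_{j_m}$, this inclusion and (T2) give
$$
T_w^{-1}(A)\subset U^-\cdot T_{j_m}^{-1}\cdots T_{j_2}^{-1}(A).
$$
By induction on $m$, we get $T_w^{-1}(A)\subset U^-A$.

Now let $u\in U_f$. By (T3), for large $N$ the element $T_{w_N}(u)$ is a
polynomial in the $f_i[n]$ with $n>0$, so it lies in $A$ by \eqref{iso}. Hence
$u\in T_{w_N}^{-1}(A)\subset U^-A$. \hfill$\Box$

\end{document}
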